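\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\T}{\mathscr T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\kp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hC}{\widehat C}
\newcommand{\hH}{\widehat H}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

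\title{A necessary and sufficient condition for Cannings trees to converge to Brownian motion conditioned on local time profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zheng proved, under moment assumptions, that the contour and height functions of Cannings trees converge to a time change of Brownian motion conditioned on its local time profile. We give necessary and sufficient conditions for this convergence, with no standing assumption on the models. Tightness is decided by the iterates of the empirical generating functions of the offspring numbers. The criterion takes a deterministic form for negatively correlated offspring numbers and for all classical Cannings models. We deduce the sharp third-moment threshold $o(n/\log n)$, and show that no condition on the offspring law of a single individual can be both necessary and sufficient.
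\end{abstract}

\tableofcontents

\section{Introduction}
In a Cannings model \cite{Can} the size of each generation is prescribed, and the numbers of children within a generation are exchangeable. The full genealogy is a random ordered tree, the Cannings tree. Li, Wang and Zheng \cite{LWZ} proved that its rescaled contour and height functions converge to a time-changed Brownian motion conditioned on its local time profile. Besides a third-moment bound, they require that a positive part of the offspring variance come from families of size at most $n/(\log n)^{1+\eps}$. They also show by an example that the exponent of the logarithm cannot be taken below $1$.

In this paper we determine exactly when the convergence holds (Theorem~\ref{main}). The main tool is an estimate valid in every Cannings model. Given the family sizes, the expected number of ancestors of a generation agrees, up to an error of at most $1$, with the corresponding quantity for a Galton--Watson process in varying environment.

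\subsection{Setup and main results}
\subsubsection*{Inhomogeneous Cannings model}
The $n$-th model has generations $0,\dots,h_n$ of deterministic sizes $q_n(s)\ge1$, with $q_n(0)=1$. For $s<h_n$, the numbers of children in generation $s$ form an exchangeable vector $\nu^s=(\nu^s_1,\dots,\nu^s_{q_n(s)})$ with sum $q_n(s+1)$. These vectors are independent. Giving $\nu_i^s$ children to the $i$-th vertex of generation $s$, in lexicographic order, produces the Cannings tree $\T^n$. We often drop the index $n$ from the notation.

Let $S_n=\sum_sq_n(s)$ be the number of vertices. Let $C$ and $H$ be the contour and height functions of $\T^n$, extended by $0$ (see Section~\ref{sec:coding}), and put
\[
\hC_n(t)=n^{-1}C_{\fl{2S_nt}},\qquad \hH_n(t)=n^{-1}H_{\fl{S_nt}},\qquad 0\le t\le1 .
\]
The height scale $n$ may be replaced throughout by any sequence tending to infinity.

\subsubsection*{Brownian motion conditioned on local time profile}
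The limit is the one in \cite{LWZ}. Fix $h\in(0,\infty)$ and positive continuous functions $\ell,\sigma$ on $(0,h)$ such that $\ell$, $\sigma$ and $\ell^\sigma:=4\ell/\sigma^2$ have finite limits at both endpoints. Let $W^{\ell^\sigma}$ be reflected Brownian motion conditioned to have local time profile $\ell^\sigma$, as constructed in \cite{Ald98,WY}. Set
\[
I=\int_0^h\ell(x)\dd x,\qquad \alpha(t)=\frac14\int_0^t\sigma(W^{\ell^\sigma}_u)^2\dd u,\qquad g(t)=W^{\ell^\sigma}_{\alpha^{-1}(It)}\quad(0\le t\le1).
\]
We also need two measures on $(0,h)$:
\[
\mu(\mathrm dx)=\frac{\ell(x)}{I}\dd x,\qquad \rho(\mathrm dx)=\frac{\sigma(x)^2}{\ell(x)}\dd x .
\]

\subsubsection*{Convergence conditions and results}
With $(m)_k=m(m-1)\cdots(m-k+1)$, the probabilities that two, respectively three, given individuals of generation $s+1$ are siblings are
\[
c_n(s)=\frac{q_n(s)\,\E[(\nu_1^s)_2]}{(q_n(s+1))_2},\qquad d_n(s)=\frac{q_n(s)\,\E[(\nu_1^s)_3]}{(q_n(s+1))_3}.
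\]
Define the \emph{empirical generating functions} and their iterates by
\begin{equation}\label{eq:Gamma}
f_s(z)=\frac1{q_n(s)}\sum_{i=1}^{q_n(s)}z^{\nu_i^s},\qquad
\Gamma_{s,t}=q_n(s)\big(1-f_s\circ f_{s+1}\circ\cdots\circ f_{t-1}(0)\big),\quad s\le t\le h_n,
\end{equation}
where $0^0=1$ and $\Gamma_{t,t}=q_n(t)$.

A \emph{window} is a pair $0<a<b<h$. We write $[a,b]_n$ for the set of integers $s$ with $\fl{an}\le s<\fl{bn}$, and $\Gamma_n(a,b)=\Gamma_{\fl{an},\fl{bn}}$. The conditions are as follows.
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item\label{C1} $h_n/n\to h$, the measures $\mu_n:=S_n^{-1}\sum_sq_n(s)\delta_{s/n}$ converge weakly to $\mu$, and $\min_{s\in[a,b]_n}q_n(s)\to\infty$ for every window.
\item\label{C2} For every window, $\sum_{s\in[a,b]_n}c_n(s)\to\rho([a,b])$ and $\sum_{s\in[a,b]_n}d_n(s)\to0$.
\item\label{C3} For every window, the sequence of random variables $\Gamma_n(a,b)$ is tight.
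\end{enumerate}

\begin{theorem}\label{main}
For an arbitrary sequence of inhomogeneous Cannings models, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The joint convergence
\begin{equation}\label{eq:conv}
(\hC_n,\hH_n)\overset{d}{\longrightarrow}(g,g)\quad\text{in }D[0,1]^2
\end{equation}
holds.
\item At least one of $\hC_n$ and $\hH_n$ converges in law to $g$ in $D[0,1]$.
\item Conditions \eqref{C1}, \eqref{C2} and \eqref{C3} hold.
\end{enumerate}
\end{theorem}

We next specialize to the regime of \cite{LWZ}, whose first hypothesis implies the following.
\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} $h_n/n\to h$ and $S_n/n^2\to I$. Moreover $q_n(\fl{nx})/n\to\ell(x)$ and $\Var(\nu_1^{\fl{nx}})\to\sigma(x)^2$, locally uniformly in $x\in(0,h)$.
\end{enumerate}
Under \eqref{H1}, a deterministic linear time change turns \eqref{eq:conv} into the conclusion of \cite[Theorem~1.1]{LWZ}. That theorem assumes in addition that, on every window and for some $\eps>0$,
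\begin{equation}\label{eq:H2}
\liminf_{n\to\infty}\min_{s\in[a,b]_n}\E\Big[(\nu_1^s)_2\mathbf 1\Big\{\nu_1^s\le\frac{n}{(\log n)^{1+\eps}}\Big\}\Big]>0,
\qquad \max_{s\in[a,b]_n}\E[(\nu_1^s)^3]=o(n).
\end{equation}

Define $\bar\Gamma_{s,t}$ and $\bar\Gamma_n(a,b)$ as in \eqref{eq:Gamma}, with $f_s(z)$ replaced by $\E[z^{\nu_1^s}]$. Given a window, set
\[
\Psi_{n,s}(x)=\E\big[\nu_1^s\min\{n,(\nu_1^s-1)x\}\big],\qquad \Psi_n(x)=\min_{s\in[a,b]_n}\Psi_{n,s}(x).
\]
Each of the following deterministic conditions is required to hold on every window:
\begin{gather}
\frac1{n^2}\sum_{s\in[a,b]_n}\E[(\nu_1^s)^3]\to0,\tag{M}\label{M}\\
\limsup_{n\to\infty}\bar\Gamma_n(a,b)<\infty,\tag{A}\label{A}\\
\lim_{M\to\infty}\limsup_{n\to\infty}\int_M^n\frac{\mathrm dx}{x\Psi_n(x)}=0.\tag{G}\label{G}
\end{gather}
We call the models \emph{negatively correlated} if $\Cov(\chi(\nu_1^s),\chi(\nu_2^s))\le0$ for all $n,s$ and every nondecreasing function $\chi$ with $\chi(0)=\chi(1)=0$. This covers negatively associated vectors, such as those of the Wright--Fisher model and of trees with prescribed degrees \cite{JP}. It also covers models in which at most one individual per generation has several children.

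\begin{theorem}\label{thm:H1}
Assume \eqref{H1}.
\begin{enumerate}[label=(\alph*)]
\item The convergence \eqref{eq:conv} holds if and only if \eqref{M} and \eqref{C3} hold.
\item \eqref{G} implies \eqref{A}, and \eqref{A} implies \eqref{C3}.
\item For negatively correlated models, \eqref{C3} implies \eqref{A}. Hence \eqref{eq:conv} is then equivalent to \eqref{M} and \eqref{A}.
\item Suppose that each window has a constant $B$ with $\Psi_{n,s}\le B\Psi_n$ for all large $n$ and all $s\in[a,b]_n$. Then \eqref{A} implies \eqref{G}.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:H2} can be relaxed to its sharp form.

\begin{corollary}\label{cor:log}
Assume \eqref{H1}. Each of the following implies \eqref{eq:conv}.
\begin{enumerate}[label=(\alph*)]
\item \eqref{M} holds, and every window admits a sequence $\eps_n\to0$ such that
\[
\liminf_{n\to\infty}\min_{s\in[a,b]_n}\E\big[(\nu_1^s)_2\mathbf 1\{\nu_1^s\le\eps_nn/\log n\}\big]>0 .
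\]
\item $\max_{s\in[a,b]_n}\E[(\nu_1^s)^3]=o(n/\log n)$ on every window.
\end{enumerate}
The statement becomes false if $\eps_n$ is replaced by any positive constant, or $o$ by $O$.
\end{corollary}

For classical Cannings models there is a deterministic criterion with no assumption on correlations. Let $q_n(s)=N_n$ for $1\le s\le h_n=n$, and let $\nu^1,\dots,\nu^{n-1}$ be i.i.d., so that $c_n(s)=c_n$ and $d_n(s)=d_n$. Let $Y_k$ be the number of distinct parents of $k$ given individuals. For $1\le M<N_n$ define
\begin{equation}\label{eq:cap}
K(j,k)=\p\big(Y_{\max(j,k)}<\min(j,k)\big),\qquad
\Capa_n(M)=\Big(\min_\pi\sum_{j,k}K(j,k)\pi_j\pi_k\Big)^{-1},
\end{equation}
where $\pi$ ranges over probability vectors on $\{M+1,\dots,N_n\}$.

\begin{theorem}\label{thm:classical}
Consider classical Cannings models with $N_n\to\infty$ and $nc_n\to1$, and take $h=1$ and $\ell=\sigma=1$. Then \eqref{eq:conv} holds if and only if
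\[
\frac{d_n}{c_n}\to0\qquad\text{and}\qquad\lim_{M\to\infty}\limsup_{n\to\infty}c_n\Capa_n(M)=0 .
\]
\end{theorem}

\begin{remark}
Conditions \eqref{eq:H2}, \eqref{M}, \eqref{A} and \eqref{G} involve only the law of $\nu_1^s$. No condition of this kind characterizes \eqref{eq:conv}. Appendix~\ref{sec:ex} gives two sequences of classical models with the same law of $\nu_1^s$, of which one converges and the other does not. The joint law must therefore enter, as it does in \eqref{C3} and \eqref{eq:cap}. For models that are both inhomogeneous and arbitrarily correlated, our exact criterion remains the tightness condition \eqref{C3}; we do not give a closed deterministic form in that generality.
\end{remark}

\begin{remark}
The second condition in \eqref{eq:H2} is described as necessary in \cite{LWZ}. For inhomogeneous models only its averaged form \eqref{M} is. Indeed, modifying one generation while preserving \eqref{H1} can make a third moment of order $n$. It does not affect \eqref{M}, nor \eqref{C3}, because $\Gamma_n$ can only increase on passing to a smaller window.
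\end{remark}

\subsection{Related works}
\subsubsection*{Trees with fixed degrees and heights}
Apart from \cite{LWZ}, the closest work is that of Blanc-Renaudie and Kammerer \cite{BRK}. Their trees are Cannings trees with deterministic $f_s$, and their limits may have branch points of infinite degree. They prove Gromov--Prokhorov convergence under averaged assumptions like \eqref{C1}--\eqref{C2}. For Gromov--Hausdorff--Prokhorov convergence they use a sufficient condition, which they describe as sub-optimal, on a quantity similar to $\Psi_{n,s}$. Our tightness theorem does not use \eqref{C2}, and gives the exact condition in their setting too (Remark~\ref{rem:GHP}).

\subsubsection*{Galton--Watson trees}
Condition \eqref{C3} is modelled on the condition on iterated generating functions in Duquesne and Le Gall's limit theorem for height processes \cite[Theorem~2.3.1]{DLG}. Condition \eqref{G} is a uniform version of Grey's condition \cite{Grey}. See \cite{DR} for a recent use of conditions of both types.

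\subsubsection*{Coalescent theory}
Condition \eqref{C2} is the inhomogeneous form of M\"ohle's criterion for convergence to Kingman's coalescent \cite{Moh}. Schweinsberg \cite{Sch1} characterized coming down from infinity for $\Lambda$-coalescents by a series test analogous to \eqref{G}. When simultaneous mergers are allowed, this test is sufficient but not necessary \cite{Sch2}; it is necessary under regularity assumptions \cite{Sch2,Lim}. Our second example in Appendix~\ref{sec:ex} exploits the same phenomenon. Herriger and M\"ohle \cite{HM} obtained an exact test for a larger class and conjectured one for the general case. We do not address their conjecture, but our capacity criterion applies to all such coalescents (Remark~\ref{rem:Xi}). Estimating a Markov chain quantity by a capacity, up to a factor $2$, is in the spirit of \cite{BPP}.

\subsection{Proof outline}
As in \cite{LWZ}, we follow Aldous \cite{Ald93} and prove tightness and finite-dimensional convergence separately. Let $X_{s,t}$ be the number of individuals of generation $s$ with descendants in generation $t$, and let $\cF$ be generated by the functions $f_s$. We show that
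\[
\Gamma_{s,t}\le\E[X_{s,t}\mid\cF]\le\Gamma_{s,t}+1,
\]
together with a lower tail bound for $X_{s,t}$. Thus \eqref{C3} is equivalent to the sequential coming-down-from-infinity (CDFI) property of \cite{LWZ}, namely tightness of $X_{\fl{an},\fl{bn}}$.

A symmetry argument then shows that CDFI is equivalent to tightness of the trees. Finite-dimensional convergence follows from \eqref{C1}--\eqref{C2} by a coupling with Kingman's coalescent. For necessity, we read \eqref{C1}--\eqref{C2} from the probability that $k$ ancestral lines cross a window without merging.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts on Cannings trees, their encodings and the limit. Section~\ref{sec:coal} proves the comparison above and the deterministic criteria for CDFI. Section~\ref{sec:tight} treats tightness, and Section~\ref{sec:proof} completes the proofs of the main results. The examples are in Appendix~\ref{sec:ex}.

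\section{Preliminaries}\label{sec:prelim}
\subsection{Cannings tree}
It is convenient to work with labels. Label generation $s$ by $1,\dots,q(s)$. Independently for each $s$, draw $\nu^s$, and then choose the parent map $\kp_s$, from generation $s+1$ to generation $s$, uniformly among the maps with $\#\kp_s^{-1}(i)=\nu_i^s$ for all $i$. Finally, order the children of each vertex uniformly and independently.

The lexicographic order on generation $s$ is independent of $\nu^s$. By exchangeability, forgetting the labels therefore gives a tree with the law of $\T^n$. We use three consequences of this construction.
\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
\item\label{P1} The maps $\kp_s$ are independent, and the law of $\kp_s$ is invariant under permutations of either of its two generations.
\item\label{P2} The lexicographic order on generation $s$ is uniform. It is independent of $(\kp_r)_{r\ge s}$ and of the orders of siblings in later generations.
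\item\label{P3} Given $\cF=\sigma(f_s:s<h_n)$, the model is again a Cannings model, in which each $\nu^s$ is a uniform rearrangement of a fixed vector.
\end{enumerate}

\subsection{Subtree distribution of the conditioned Brownian motion}
Given distinct $x_1,\dots,x_k\in(0,h)$, consider the following particle system, in which time is height and runs downwards. Particle $i$ is born at height $x_i$. Each pair of clusters present merges at rate $\rho(\mathrm dx)$, and the clusters that remain are joined at height $0$. At every branch point, including the root, the subtrees are placed in an independent uniform order. This gives an ordered tree with $k$ leaves.

Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $[0,1]$, independent of everything else. For fixed $k$, write $U_{(1)}<\dots<U_{(k)}$ for the order statistics of the first $k$, and set
\[
Z_k=\Big(g(U_{(1)}),\min_{[U_{(1)},U_{(2)}]}g,\ g(U_{(2)}),\dots,\min_{[U_{(k-1)},U_{(k)}]}g,\ g(U_{(k)})\Big).
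\]
The next result is all that we use about $g$. It is due to Aldous \cite{Ald98} (see also \cite{War}), and is given for the time-changed process in \cite[Sections~2.3--2.4]{LWZ}.

\begin{proposition}\label{prop:limit}
The process $g$ is continuous and nonnegative, with $g(0)=g(1)=0$. Take $x_1,\dots,x_k$ i.i.d.\ with law $\mu$ in the particle system. Then $Z_k$ is distributed as the list, from left to right, of the heights of the leaves and of the branch points of consecutive leaves.
\end{proposition}

In particular, $\max g=\sup_ig(U_i)=h$ almost surely.

\subsection{Tree encoding and convergence}\label{sec:coding}
We write $|v|$ for the height of a vertex, $u\wedge v$ for the most recent common ancestor, and $\dist$ for the graph distance. If $v_0,\dots,v_{S_n-1}$ are the vertices in lexicographic order, then $H_i=|v_i|$. The value $C_m$ is the height after $m$ steps of the depth-first walk around the tree, for $0\le m\le2(S_n-1)$.

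Let $G_n$ be either $\hC_n$ or $\hH_n$. There is a map $v$ from $[0,1)$ onto the vertices, sending Lebesgue measure to the uniform law, such that
\begin{equation}\label{eq:coding}
\Big|\,|v(t)\wedge v(t')|-n\min_{[t,t']}G_n\Big|\le1\qquad(t\le t').
\end{equation}
For $\hH_n$, take $v(t)=v_{\fl{S_nt}}$. For $\hC_n$, take the upper endpoint of the edge crossed between times $\fl{2S_nt}$ and $\fl{2S_nt}+1$, and take the root if the walk has ended.

Let $V_1,V_2,\dots$ be i.i.d.\ uniform vertices. Let $V_{(1)},\dots,V_{(k)}$ be the first $k$ of them in lexicographic order, and set
\begin{gather*}
Z^n_k=n^{-1}\big(|V_{(1)}|,|V_{(1)}\wedge V_{(2)}|,|V_{(2)}|,\dots,|V_{(k-1)}\wedge V_{(k)}|,|V_{(k)}|\big),\\
\Delta(n,k)=\max_{v}\min_{i\le k}\dist(v,V_i).
\end{gather*}
Tightness of the trees means that
\begin{equation}\label{eq:leaf}
\lim_{k\to\infty}\limsup_{n\to\infty}\p\big(\Delta(n,k)>\eta n\big)=0\qquad\text{for every }\eta>0.
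\end{equation}
The following is a version of \cite[Theorem~20]{Ald93}. We include the short proof.

\begin{lemma}\label{lem:aldous}
If \eqref{eq:leaf} holds and $Z^n_k\to Z_k$ in law for every $k$, then $\hH_n\to g$ in law.
\end{lemma}
\begin{proof}
Take $V_i=v(U_i)$, with the map $v$ associated with $\hH_n$. Put $U_{(0)}=0$ and $U_{(k+1)}=1$, and let $V_{(0)}$ and $V_{(k+1)}$ be the root. The variable $D_{n,k}=n^{-1}\max_{0\le i\le k}\dist(V_{(i)},V_{(i+1)})$ is a continuous function of $Z_k^n$. The same function of $Z_k$ tends to $0$ almost surely as $k\to\infty$, since $g$ is continuous and vanishes at $0$ and $1$.

Let $t\in[U_{(i)},U_{(i+1)})$. The highest ancestor of $v(t)$ in the subtree spanned by the root and $V_1,\dots,V_k$ lies on the path from $V_{(i)}$ to $V_{(i+1)}$, at distance at most $\Delta(n,k)$ from $v(t)$. Hence $\hH_n(t)$ is within $D_{n,k}+\Delta(n,k)/n$ of $|V_{(i)}|/n$.

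Let $F_{n,k}$ be the function equal to $|V_{(i)}|/n$ on $[\frac i{k+1},\frac{i+1}{k+1})$ for $0\le i\le k$, and to $0$ at $1$. Its Skorokhod distance to $\hH_n$ is at most
\[
D_{n,k}+\Delta(n,k)/n+\max_i\big|U_{(i)}-\tfrac i{k+1}\big|,
\]
which tends to $0$ in probability as $n\to\infty$ and then $k\to\infty$. As $n\to\infty$, $F_{n,k}$ converges in law to the step function with values $g(U_{(i)})$. The latter converges uniformly to $g$ as $k\to\infty$, almost surely. We conclude by \cite[Theorem~3.2]{Bil}.
\end{proof}

\section{Coalescent process}\label{sec:coal}
For $s\le t$, let $\cX_{s,t}$ be the set of individuals of generation $s$ with a descendant in generation $t$, and let $X_{s,t}=\#\cX_{s,t}$. By \eqref{P1}, $X_{s,t}$ is a nonincreasing Markov chain as $s$ decreases from $t$. From the state $k$ it moves to the number of parents of $k$ given individuals. This section compares the chain with $\Gamma_{s,t}$, and then studies \eqref{C3}.

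\subsection{Coalescent probability}
We first record a standard one-generation estimate, in the manner of \cite{Moh}.

\begin{lemma}\label{lem:step}
Let $N=q(s+1)\ge\max(k,6)$ and $e(s)=d(s)+c(s)/N+c(s)^2$. The partition of $k$ given individuals of generation $s+1$ into sibling groups can be coupled with Kingman's $k$-coalescent at time $c(s)$ so that, outside an event of probability $O_k(e(s))$, the two partitions are equal and have at least $k-1$ blocks.
\end{lemma}
\begin{proof}
Write $i\sim j$ if $i$ and $j$ are siblings. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_i(\nu_i^s)_2\Big)^2\le N\sum_i\nu_i^s(\nu_i^s-1)^2=N\sum_i\big((\nu_i^s)_3+(\nu_i^s)_2\big).
\]
Therefore
\[
\p(1\sim2,\ 3\sim4)\le\frac{N\big((N)_3d(s)+(N)_2c(s)\big)}{(N)_4}\le2d(s)+\frac{3c(s)}N.
\]
Two or more of the events $\{i\sim j\}$ thus occur with probability $O_k(e(s))$, and a given one occurs alone with probability $c(s)+O_k(e(s))$. Kingman's coalescent at time $c(s)$ satisfies the same estimates, with errors $O_k(c(s)^2)$.
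\end{proof}

\subsection{Comparison with iterated generating functions}
For $0\le x\le q(s+1)$, put
\begin{equation}\label{eq:phi}
\phi_s(x)=q(s)\Big(1-f_s\Big(1-\frac x{q(s+1)}\Big)\Big)=\sum_{i=1}^{q(s)}\Big(1-\Big(1-\frac x{q(s+1)}\Big)^{\nu_i^s}\Big).
\end{equation}
This function is increasing and concave, with $\phi_s(0)=0$ and $\phi_s(x)\le x$. Moreover $\Gamma_{s,t}=\phi_s(\Gamma_{s+1,t})$ for $s<t$.

\begin{theorem}\label{thm:compare}
In every Cannings model, for all $s\le t\le h_n$ and $\theta\in[0,1]$,
\begin{gather}
\Gamma_{s,t}\le\E[X_{s,t}\mid\cF]\le\Gamma_{s,t}+1,\label{eq:mean}\\
\E\big[(1-\theta)^{X_{s,t}}\mid\cF\big]\le e^{-\theta\Gamma_{s,t}}.\label{eq:laplace}
\end{gather}
\end{theorem}
\begin{proof}
By \eqref{P3} we may assume that the functions $f_r$ are deterministic.

\emph{Upper bound.} Fix $r$, let $N=q(r+1)$, and let $Y_k$ be the number of parents of the individuals $1,\dots,k$ of generation $r+1$. Then $Y_{m+1}-Y_m$ is the indicator that individual $m+1$ has no sibling among $1,\dots,m$. Given $\nu^r$, this individual belongs to family $i$ with probability $\nu_i^r/N$. Its $\nu_i^r-1$ siblings then form a uniform subset of the other $N-1$ individuals. Hence
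\[
\E[Y_{m+1}-Y_m]\le\sum_{i:\,\nu_i^r\ge1}\frac{\nu_i^r}N\Big(1-\frac mN\Big)^{\nu_i^r-1}=\phi_r'(m).
\]
Since $Y_1=1$ and $\phi_r'$ is nonincreasing,
\[
\E[Y_k-1]\le\sum_{m=1}^{k-1}\phi_r'(m)\le\phi_r(k-1).
\]
The Markov property and Jensen's inequality give $\E[X_{r,t}-1]\le\phi_r(\E[X_{r+1,t}-1])$. As $X_{t,t}-1\le\Gamma_{t,t}$, downward induction yields $\E[X_{s,t}-1]\le\Gamma_{s,t}$.

\emph{Lower bound.} The number of children of $j$ given individuals of generation $r$ is the sum of a sample of size $j$, drawn without replacement from the entries of $\nu^r$. Its generating function at $z\in[0,1]$ is
\[
\binom{q(r)}j^{-1}\sum_{\#J=j}\ \prod_{i\in J}z^{\nu_i^r}\le f_r(z)^j,
\]
by Maclaurin's inequality. (This is a case of Hoeffding's comparison \cite{Hoe} between sampling with and without replacement.) We iterate this bound over $r=t-1,\dots,s$, using \eqref{P1}. It follows that $j$ given individuals of generation $s$ have no descendant in generation $t$ with probability at most $z_0^j$, where $z_0=f_s\circ\cdots\circ f_{t-1}(0)$.

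Now mark each individual of generation $s$ independently with probability $\theta$. The probability that no marked individual has a descendant in generation $t$ equals $\E[(1-\theta)^{X_{s,t}}]$. It is also at most
\[
(1-\theta+\theta z_0)^{q(s)}\le e^{-\theta q(s)(1-z_0)}=e^{-\theta\Gamma_{s,t}}.
\]
This proves \eqref{eq:laplace}. Differentiating at $\theta=0$ gives the lower bound in \eqref{eq:mean}.
\end{proof}

\begin{corollary}[CDFI property]\label{cor:CDFI}
For every window, $X_{\fl{an},\fl{bn}}$ is tight if and only if $\Gamma_n(a,b)$ is tight.
\end{corollary}
\begin{proof}
For $L,M>0$, \eqref{eq:mean} and \eqref{eq:laplace} with $\theta=1/2$ give
\[
\p(X_{s,t}>M)\le\p(\Gamma_{s,t}>L)+\frac{L+1}M,\qquad
\p(\Gamma_{s,t}>L)\le\p(X_{s,t}>M)+2^Me^{-L/2}.\qedhere
\]
\end{proof}

\subsection{Averaged criteria}
Here we prove parts (b)--(d) of Theorem~\ref{thm:H1}. Assume \eqref{H1}, fix a window, and let $s=\fl{an}$ and $t=\fl{bn}$ with $n$ large. Constants may depend on the window, but not on $n$.

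Let $\bar\phi_r=\E\phi_r$ and $x_r=\bar\Gamma_{r,t}$. Then $x_t=q(t)$ and $x_r=\bar\phi_r(x_{r+1})$. With $p=x/q(r+1)$, we have
\begin{equation}\label{eq:chi}
x-\phi_r(x)=\sum_i\chi_p(\nu_i^r),\qquad\text{where}\quad\chi_p(j)=jp-1+(1-p)^j .
\end{equation}
The function $\chi_p$ is nondecreasing on the nonnegative integers and vanishes at $0$ and $1$. For $j\ge1$ it equals $\int_0^pj(1-(1-u)^{j-1})\dd u$. Since $1-(1-u)^{j-1}$ lies between $\frac12\min\{1,(j-1)u\}$ and $\min\{1,(j-1)u\}$, we get
\begin{equation}\label{eq:chibound}
\tfrac14\,jp\min\{1,(j-1)p\}\le\chi_p(j)\le jp\min\{1,(j-1)p\}.
\end{equation}
As $q(r)$ is of order $n$ on the window, there is $\kappa\in(0,1)$ such that, for $s\le r<t$ and $0\le x\le q(r+1)$,
\begin{equation}\label{eq:drift}
\kappa\,\frac{x\Psi_{n,r}(x)}n\le x-\bar\phi_r(x)\le\frac{x\Psi_{n,r}(x)}{\kappa n},\qquad\bar\phi_r(x)\ge\kappa x .
\end{equation}
For the last inequality, concavity gives $\bar\phi_r(x)\ge x\,q(r)\p(\nu_1^r\ge1)/q(r+1)$, and $\p(\nu_1^r\ge1)\ge(\E\nu_1^r)^2/\E[(\nu_1^r)^2]$ is bounded below by \eqref{H1}.

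Note that $\Psi_n(x)$ is nondecreasing and $\Psi_n(x)/x$ is nonincreasing. For $\lambda>1$, it follows that
\[
\int_y^{\lambda y}\frac{\mathrm dx}{x\Psi_n(x)}\le\frac{\log\lambda}{\Psi_n(y)}\le\log\lambda\int_{y/e}^y\frac{\mathrm dx}{x\Psi_n(x)} .
\]
So \eqref{G} is unchanged if the upper limit $n$ is replaced by any sequence of order $n$.

\begin{proof}[Proof of Theorem~\ref{thm:H1}(b)]
By \eqref{eq:drift},
\[
\int_{x_r}^{x_{r+1}}\frac{\mathrm dx}{x\Psi_n(x)}\ge\frac{x_{r+1}-x_r}{x_{r+1}\Psi_n(x_{r+1})}\ge\frac\kappa n .
\]
The integral from $x_s$ to $q(t)$ is therefore at least $\kappa(t-s)/n$. Under \eqref{G}, this forces $x_s$ to stay bounded, which is \eqref{A}.

Next, $\phi_r$ is independent of $\Gamma_{r+1,t}$, so Jensen's inequality gives $\E\Gamma_{r,t}\le\bar\phi_r(\E\Gamma_{r+1,t})$. By induction $\E\Gamma_{s,t}\le\bar\Gamma_{s,t}$, and \eqref{A} implies \eqref{C3}.
\end{proof}

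\begin{proof}[Proof of Theorem~\ref{thm:H1}(c)]
By \eqref{eq:chi}, negative correlation, and the bound $\chi_p(j)\le p(j-1)^+$,
\[
\Var\phi_r(x)\le q(r)\,\E[\chi_p(\nu_1^r)^2]\le p^2q(r)\,\E[(\nu_1^r)_2]\le x^2c(r).
\]
The variables $\xi_r=\phi_r(x_{r+1})/x_r$ are independent and nonnegative, with mean $1$. Under \eqref{H1} we have $c(r)=O(1/n)$. By \eqref{eq:drift}, $\sum_{r=s}^{t-1}\Var\xi_r\le\kappa^{-2}\sum_rc(r)\le\Sigma$ for a constant $\Sigma$.

Concavity and monotonicity of $\phi_r$ give
\[
\frac{\Gamma_{r,t}}{x_r}\ge\xi_r\min\Big\{1,\frac{\Gamma_{r+1,t}}{x_{r+1}}\Big\}.
\]
Hence $\Gamma_{s,t}/x_s\ge\min_{s\le u<t}\Pi_u$, where $\Pi_u=\xi_s\cdots\xi_u$. This is a nonnegative martingale with mean $1$ and second moment at most $e^\Sigma$.

The Paley--Zygmund inequality gives $\p(\Pi_{t-1}\ge\frac12)\ge e^{-\Sigma}/4$. Optional stopping gives $\p(\min_u\Pi_u<\eps,\ \Pi_{t-1}\ge\frac12)\le2\eps$. With $\eps=e^{-\Sigma}/16$, we obtain
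\[
\p\big(\Gamma_{s,t}\ge\eps\bar\Gamma_{s,t}\big)\ge e^{-\Sigma}/8 .
\]
Tightness of $\Gamma_{s,t}$ thus forces $\bar\Gamma_{s,t}$ to be bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}(d)]
Let $0<\eta<b-a$. Run the recursion from $t'=\fl{(a+\eta)n}$ instead of $t$, keeping $\Psi_n$, $\kappa$ and $B$ from the original window. Since $x_r\ge\kappa x_{r+1}$, we have $\Psi_n(x_r)\ge\kappa\Psi_n(x_{r+1})$. By \eqref{eq:drift},
\[
\int_{x_r}^{x_{r+1}}\frac{\mathrm dx}{x\Psi_n(x)}\le\frac{x_{r+1}-x_r}{\kappa^2x_{r+1}\Psi_n(x_{r+1})}\le\frac B{\kappa^3n}.
\]
For $M>\limsup_n\bar\Gamma_n(a,a+\eta)$, summation gives
\[
\limsup_{n\to\infty}\int_M^{q(t')}\frac{\mathrm dx}{x\Psi_n(x)}\le\frac{B\eta}{\kappa^3}.
\]
Since $q(t')/n$ is bounded below uniformly in $\eta$, letting $\eta\to0$ proves \eqref{G}.
\end{proof}

\subsection{A capacity criterion}
Consider a classical model with population size $N$ and $c_n>0$, with the ancestral chain run for an unlimited number of generations. Let $T_M$ be the number of steps the chain takes to go from $N$ to $\{1,\dots,M\}$.

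\begin{proposition}\label{prop:cap}
For $1\le M<N$, we have $\Capa_n(M)\le\E T_M\le2\Capa_n(M)$.
\end{proposition}
\begin{proof}
Let $u(k)$ be the mean time to reach $\{1,\dots,M\}$ from $k$. It is finite because $c_n>0$. It is nondecreasing, because nested samples have nested sets of ancestors. Put $w_j=u(j)-u(j-1)\ge0$. All indices below range over $\{M+1,\dots,N\}$.

We have $\sum_jw_j=u(N)=\E T_M$. The equation $u(k)=1+\E u(Y_k)$ reads
\begin{equation}\label{eq:renewal}
\sum_{j\le k}K(j,k)w_j=1\qquad\text{for every }k .
\end{equation}
By symmetry of $K$, it follows that $\sum_{j,k}K(j,k)w_jw_k\le2u(N)$. Taking $\pi=w/u(N)$ in \eqref{eq:cap} gives $\Capa_n(M)\ge u(N)/2$.

Conversely, let $\pi$ attain the minimum $\mathcal E$ in \eqref{eq:cap}. The first-order condition is that $\sum_kK(j,k)\pi_k=\mathcal E$ for every $j$ in the support of $\pi$. For an arbitrary $j$, let $j'$ be the least point of the support with $j'\ge j$. As $K(j,k)\le K(j',k)$ for $k\ge j'$,
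\[
\sum_{k\ge j}K(j,k)\pi_k\le\sum_{k\ge j'}K(j',k)\pi_k\le\mathcal E .
\]
If there is no such $j'$, the left side is $0$. Averaging \eqref{eq:renewal} against $\pi$ now yields
\[
1=\sum_jw_j\sum_{k\ge j}K(j,k)\pi_k\le u(N)\,\mathcal E .\qedhere
\]
\end{proof}

The same monotonicity and the Markov property give $\p(T_M>im)\le\p(T_M>m)^i$ for integers $i,m\ge1$. Consequently,
\begin{equation}\label{eq:restart}
\p(T_M>m)\le\tfrac12\quad\Longrightarrow\quad\E T_M\le2m .
\end{equation}

\begin{remark}\label{rem:Xi}
Proposition~\ref{prop:cap} and \eqref{eq:restart} hold, with the same proofs, for the restriction to $N$ blocks of any nontrivial $\Xi$-coalescent \cite{Sch2}. Now $K(j,k)$ is the rate of jumps from $\max(j,k)$ blocks to fewer than $\min(j,k)$ blocks. Let $N\to\infty$, and use Markov's inequality in one direction and \eqref{eq:restart} in the other. We find that the coalescent comes down from infinity if and only if the supremum over $N$ of the capacity of $\{M+1,\dots,N\}$ tends to $0$ as $M\to\infty$.
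\end{remark}

\section{Tightness}\label{sec:tight}
This section shows that \eqref{C3} is the exact condition for tightness. Nothing is assumed about the limiting coalescent. Let $P_n(\eta)$ be the largest number of vertices of $\T^n$ at mutual distances greater than $\eta n$.

\begin{theorem}\label{thm:tight}
Suppose that $h_n/n\to h$ and that $\mu_n$ converges weakly to a probability measure with support $[0,h]$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item condition \eqref{C3};
\item tightness of $P_n(\eta)$ for every $\eta>0$;
\item condition \eqref{eq:leaf}.
\end{enumerate}
\end{theorem}

The first step below uses the ancestral net of \cite{LWZ}. The second adapts a symmetry argument that was applied to the limit trees in \cite{BBKK,BRK}.

\begin{proof}
If $\Delta(n,k)\le\eta n/2$, then $P_n(\eta)\le k$. Hence (iii) implies (ii). Vertices of generation $\fl{bn}$ with distinct ancestors in generation $\fl{an}$ are more than $(b-a)n$ apart. So $X_{\fl{an},\fl{bn}}\le P_n(b-a)$, and (ii) implies (i) by Corollary~\ref{cor:CDFI}.

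Assume (i). Fix an integer $J\ge3$, put $\delta=h/J$ and $t_j=\fl{j\delta n}$, and take $n$ large. By Corollary~\ref{cor:CDFI}, the variables $R_n=\sum_{j=1}^{J-2}X_{t_j,t_{j+1}}$ are tight.

\emph{Step 1: a net.} Choose any integers $s_j\in(t_{j-1},t_j]$ for $1\le j\le J-2$, and let
\[
\mathcal A=\bigcup_{j=1}^{J-2}\cX_{s_j,t_{j+1}} .
\]
Then $\#\mathcal A\le R_n$. We claim that every vertex $v$ is within $4\delta n$ of $\mathcal A$. If $|v|\ge t_2$, there is $j\in\{1,\dots,J-2\}$ with $t_{j+1}\le|v|\le t_{j+1}+2\delta n$. The ancestor of $v$ in generation $s_j$ then belongs to $\mathcal A$ and is within $4\delta n$ of $v$. If $|v|<t_2$, then $v$ is within $3\delta n$ of any element of $\cX_{s_1,t_2}$. This proves the claim. In particular $P_n(8\delta)\le R_n$.

\emph{Step 2: a typical vertex is close to a lower sample.} Let $V_0$ be one more independent uniform vertex. Call $i\in\{0,\dots,k\}$ \emph{exposed} if no other $i'\in\{0,\dots,k\}$ satisfies both $|V_{i'}|\le|V_i|$ and $\dist(V_i,V_{i'})\le8\delta n$. Samples with exposed indices are more than $8\delta n$ apart, so there are at most $R_n$ of them. By exchangeability of the samples,
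\[
\p(0\text{ is exposed})\le\eps_{n,k}:=\E\Big[\min\Big\{1,\frac{R_n}{k+1}\Big\}\Big],\qquad\lim_{k\to\infty}\limsup_{n\to\infty}\eps_{n,k}=0 .
\]

Call a vertex $v$ \emph{missed} if no $i\in\{1,\dots,k\}$ satisfies both $|V_i|\le|v|$ and $\dist(v,V_i)\le8\delta n$. By \eqref{P1}, all labelled vertices of generation $s$ have the same probability $\beta(s)$ of being missed. We have just shown that
\[
\sum_s\frac{q(s)}{S_n}\,\beta(s)\le\eps_{n,k}.
\]
By the assumption on $\mu_n$, there is $\kappa>0$ such that each range of generations $(t_{j-1},t_j]$ contains at least $\kappa S_n$ vertices. We can therefore choose deterministic $s_j\in(t_{j-1},t_j]$ with $\beta(s_j)\le\eps_{n,k}/\kappa$.

\emph{Step 3: independence.} The set $\cX_{s_j,t_{j+1}}$ depends only on $(\kp_r)_{r\ge s_j}$. The set of missed vertices of generation $s_j$ depends only on $(\kp_r)_{r<s_j}$ and the labels of the samples. The two sets are thus independent. If no vertex of $\mathcal A$ is missed, then $\Delta(n,k)\le12\delta n$ by Step~1. A union bound gives, for every $M$,
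\[
\p\big(\Delta(n,k)>12\delta n\big)\le\p(R_n>M)+\frac{JM\eps_{n,k}}\kappa .
\]
Let $n$, $k$ and $M$ tend to infinity in this order. Since $J$ is arbitrary, (iii) follows.
\end{proof}

\begin{remark}\label{rem:GHP}
In the setting of Theorem~\ref{thm:tight}, suppose that the rescaled trees with their uniform measures converge in law for the Gromov--Prokhorov topology. Then they converge for the Gromov--Hausdorff--Prokhorov topology if and only if \eqref{C3} holds.

Indeed, the stronger convergence implies (ii). Conversely, let $m_n(\eta)$ be the least mass of a closed ball of radius $\eta n$. Then $\p(\Delta(n,k)>\eta n)\ge(1-\gamma)^k\,\p(m_n(\eta)<\gamma)$, so (iii) makes $1/m_n(\eta)$ tight for each $\eta$. This is the lower mass bound under which the two modes of convergence agree \cite{ALW}. For the trees of \cite{BRK}, the exact condition is therefore boundedness of the deterministic sequences $\Gamma_n(a,b)$.
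\end{remark}

\section{Proof of the main results}\label{sec:proof}
\subsection{Finite-dimensional convergence}
\begin{proposition}\label{prop:fdd}
Under \eqref{C1} and \eqref{C2}, $Z_k^n\to Z_k$ in law for every $k$.
\end{proposition}
\begin{proof}
The variables $|V_i|/n$ are i.i.d.\ with law $\mu_n$, and $\mu$ has no atoms. We may therefore condition on $|V_i|=s_i^n$, where $s_i^n/n\to x_i$ and the $x_i\in(0,h)$ are distinct. It suffices to prove convergence to the particle system of Proposition~\ref{prop:limit} with birth heights $x_i$. Fix a window with $a<\min x_i$ and $b>\max x_i$.

Since $\rho$ has no atoms, \eqref{C2} applied to short windows shows that $c_n(s)\to0$ uniformly on every window. With \eqref{C1} and \eqref{C2}, the errors in Lemma~\ref{lem:step} thus satisfy $\sum_{s\in[a,b]_n}e(s)\to0$. Let $\rho_n$ be the measure that spreads mass $c_n(s)$ uniformly over $[s/n,(s+1)/n]$. Then $\rho_n([x,b])\to\rho([x,b])$ locally uniformly in $x\in(0,b]$.

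Follow the ancestral lines of the samples down to generation $\fl{an}$. The vertex $V_i$ lies on a line coming from above with probability at most $k/q(s_i^n)$, which tends to $0$. By \eqref{P1} and Lemma~\ref{lem:step}, we can couple these lines, one generation at a time, with the particle system that has birth heights $s_i^n/n$ and merger rate $\rho_n$. With probability tending to $1$, the partitions agree in every generation, and each generation has at most one merger, which is binary.

On this event the two forests above height $\fl{an}/n$ have the same shape, and corresponding branch heights differ by at most $1/n$. In both forests the orders at the branch points and the order of the components are independent and uniform. For $\T^n$, this follows from the labelled construction and \eqref{P2}. So the orders can be coupled as well.

Finally, realize the particle systems with one unit-rate Poisson process for each pair $i<j$. It runs with the clock $x\mapsto\rho_n([x,b])$, or $x\mapsto\rho([x,b])$ in the limit, and merges the clusters with least elements $i$ and $j$ whenever both are present. The clocks converge uniformly, and the limit clock is continuous and strictly monotone. Almost surely, no Poisson point corresponds to $a$ or to one of the $x_i$. Hence the ordered forests above $a$ converge almost surely.

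We have shown convergence in law of the vector obtained from $Z_k^n$ by replacing each coordinate $z$ with $\max(z,a)$. Letting $a\downarrow0$ completes the proof.
\end{proof}

\subsection{Joint convergence of height and contour functions}
\begin{proof}[Proof of Theorem~\ref{main}, (iii)$\Rightarrow$(i)]
Theorem~\ref{thm:tight}, Proposition~\ref{prop:fdd} and Lemma~\ref{lem:aldous} give $\hH_n\to g$ in law.

The contour first visits $v_i$ at time $\tau_i=2i-H_i$ (see \cite{MM}); put also $\tau_{S_n}=2S_n$. For $\tau_i\le m<\tau_{i+1}$, we have $H_{i+1}-1\le C_m\le H_i$ and $|m-2i|\le h_n+2$. Writing $\omega$ for the modulus of continuity, we get
\[
\|\hC_n-\hH_n\|_\infty\le2\,\omega\Big(\hH_n,\frac{h_n+3}{S_n}\Big)+\frac1n .
\]
By \eqref{C1}, $h_n/S_n\to0$. As $g$ is continuous, the right side tends to $0$ in probability. This proves \eqref{eq:conv}.
\end{proof}

\subsection{Necessity of the conditions}
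The implication (i)$\Rightarrow$(ii) in Theorem~\ref{main} is trivial, so only one implication remains.

\begin{proof}[Proof of Theorem~\ref{main}, (ii)$\Rightarrow$(iii)]
Suppose $G_n\to g$ in law, where $G_n$ is $\hC_n$ or $\hH_n$. Take $V_i=v(U_i)$ with $v$ as in \eqref{eq:coding}. Since $\max G_n=h_n/n$ and $\max g=h$, we have $h_n/n\to h$. Since $|V_1|/n\to g(U_1)$ in law, we have $\mu_n\to\mu$.

By \eqref{eq:coding}, $\Delta(n,k)\le2n\,\omega(G_n,\gamma_k)+4$, where $\gamma_k$ is the largest gap left in $[0,1]$ by $U_1,\dots,U_k$. Hence \eqref{eq:leaf} holds, and Theorem~\ref{thm:tight} gives \eqref{C3}.

Fix $k\ge2$ and a window, and let $s=\fl{an}$ and $t=\fl{bn}$. Let $p_k(r)$ be the probability that $k$ given individuals of generation $r+1$ have distinct parents, with $p_k(r)=0$ if $q(r+1)<k$. Consider the events
\[
E_n(r)=\big\{|V_i|\ge t\text{ and }|V_i\wedge V_j|<r\text{ for all distinct }i,j\le k\big\}.
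\]
By \eqref{P1}, $\p(E_n(s))=\p(E_n(t))\prod_{r=s}^{t-1}p_k(r)$.

By \eqref{eq:coding} and Proposition~\ref{prop:limit}, both probabilities converge to their counterparts in the particle system. The boundary events are negligible because $\mu$ and $\rho$ have no atoms. The limit of $\p(E_n(t))$ is positive, and the ratio of the two limits is the probability that $k$ clusters cross $[a,b]$ without merging. Thus
\begin{equation}\label{eq:product}
\prod_{r\in[a,b]_n}p_k(r)\longrightarrow\exp\Big(-\binom k2\rho([a,b])\Big).
\end{equation}
In particular, $q(r+1)\ge k$ throughout the window when $n$ is large. As $k$ and the window are arbitrary, \eqref{C1} follows.

Applying \eqref{eq:product} to short windows shows that $p_k(r)\to1$ uniformly on every window. Taking logarithms then gives $\sum_{r\in[a,b]_n}(1-p_k(r))\to\binom k2\rho([a,b])$. Finally, $1-p_2(r)=c_n(r)$ and, by inclusion--exclusion, $1-p_3(r)=3c_n(r)-2d_n(r)$. The cases $k=2$ and $k=3$ give \eqref{C2}.
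\end{proof}

\subsection{Proofs of the remaining results}
\begin{proof}[Proof of Theorem~\ref{thm:H1}(a)]
Condition \eqref{H1} implies \eqref{C1}. It also gives $\E\nu_1^{\fl{nx}}\to1$ and $\E[(\nu_1^{\fl{nx}})_2]\to\sigma(x)^2$, and so $nc_n(\fl{nx})\to\sigma(x)^2/\ell(x)$, all locally uniformly. This proves the first half of \eqref{C2}.

On a window, $d_n(s)$ is comparable to $n^{-2}\E[(\nu_1^s)_3]$, and $\E[(\nu_1^s)^3]-\E[(\nu_1^s)_3]$ is bounded. The second half of \eqref{C2} is therefore equivalent to \eqref{M}. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
For (a), put $L_n=(\log n)/\eps_n$. If $1\le j\le n/L_n$, then $\min\{n,(j-1)x\}\ge(j-1)\min\{L_n,x\}$. Hence $\Psi_n(x)\ge\kappa\min\{L_n,x\}$ for some $\kappa>0$ and all large $n$, and
\[
\int_M^n\frac{\mathrm dx}{x\Psi_n(x)}\le\frac1\kappa\Big(\frac1M+\eps_n\Big).
\]
So \eqref{G} holds, and Theorem~\ref{thm:H1} applies.

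Under (b), condition \eqref{M} is clear. Write the maximal third moment as $\eps_n^2n/\log n$, with $\eps_n\to0$. Then $\E[(\nu_1^s)_2\mathbf 1\{\nu_1^s>\eps_nn/\log n\}]\le\eps_n$, while $\E[(\nu_1^s)_2]$ is bounded below. So (a) holds. Sharpness is proved in Appendix~\ref{sec:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Condition \eqref{C1} holds, and \eqref{C2} is equivalent to $d_n/c_n\to0$. For $1\le s\le t\le n$, we have $\p(X_{s,t}>M)=\p(T_M>t-s)$. By Corollary~\ref{cor:CDFI}, \eqref{C3} says that $\lim_M\limsup_n\p(T_M>\eta n)=0$ for every $\eta>0$.

By Markov's inequality and \eqref{eq:restart}, this is equivalent to $\lim_M\limsup_n\E T_M/n=0$. Proposition~\ref{prop:cap} and Theorem~\ref{main} finish the proof.
\end{proof}

\appendix
\section{Sharpness: two models with the same offspring law}\label{sec:ex}
Let $q_n(s)=n$ for $1\le s\le h_n=n$. Choose integers $m=m_n\to\infty$ with $m\le\sqrt n/2$, and set
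\[
r=\fl{n/m},\qquad p=\frac n{r(r-1)}\sim\frac{m^2}n .
\]
For $j\in\{1,m\}$, define i.i.d.\ offspring vectors as follows. With probability $p/j$, the vector is a uniform rearrangement of $j$ entries equal to $r$, $j(r-1)$ entries equal to $0$, and $n-jr$ entries equal to $1$. Otherwise all entries equal $1$.

We call the case $j=1$ Model~I and the case $j=m$ Model~II. Model~I is the example in the appendix of \cite{LWZ}, with the family size left free. In both models,
\[
\p(\nu_1^s=r)=\frac pn,\qquad\p(\nu_1^s=0)=\frac{p(r-1)}n,\qquad\E[(\nu_1^s)_2]=1,\qquad\E[(\nu_1^s)^3]\sim\frac nm .
\]
So $\nu_1^s$ has the same law in the two models. Both satisfy \eqref{M}, and \eqref{H1} with $h=1$ and $\ell=\sigma=1$.

\begin{theorem}\label{thm:ex}
For Model~I, \eqref{eq:conv} holds if and only if $m/\log n\to\infty$. For Model~II, \eqref{eq:conv} always holds.
\end{theorem}
\begin{proof}
In both models $\Psi_{n,s}(x)=\min\{x,m'\}$, where $m'=n/(r-1)$ satisfies $m'\ge m$ and $m'\sim m$. Hence, for large $n$,
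\[
\int_M^n\frac{\mathrm dx}{x\Psi_n(x)}=\frac1M-\frac1{m'}+\frac{\log(n/m')}{m'} .
\]
As $\frac12\log n\le\log(n/m')\le\log n$, condition \eqref{G} holds exactly when $m/\log n\to\infty$. Model~I is negatively correlated, so Theorem~\ref{thm:H1} proves the first assertion.

For Model~II, fix a window. Let $s=\fl{an}$, $t=\fl{bn}$ and $s'=\fl{(s+t)/2}$. Since $np/m\to\infty$, with probability tending to $1$ some generation $u\in[s',t)$ contains $m$ families of size $r$. At most $m+(n-mr)\le2m$ individuals of that generation have children, so $\phi_u\le2m$. On this event,
\[
\Gamma_{s,t}\le\phi_s\circ\cdots\circ\phi_{s'-1}(2m).
\]
By Jensen's inequality, the mean of the right side is at most the $(s'-s)$-th iterate of $\bar\phi=\E\phi_s$ at $2m$. For $0<x\le2m$, \eqref{eq:chi} and \eqref{eq:chibound} give
\[
x-\bar\phi(x)\ge\frac{x\Psi_n(x)}{4n}\ge\frac{x^2}{8n},\qquad\text{and hence}\qquad\frac1{\bar\phi(x)}\ge\frac1x+\frac1{8n}.
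\]
The iterate is therefore at most $8n/(s'-s)$, which is bounded. So \eqref{C3} holds, and Theorem~\ref{thm:H1}(a) applies.
\end{proof}

Fix $\eps>0$ and take $m=\lceil\eps^{-1}\log n\rceil$. All families then have size at most $\eps n/\log n$, and $\E[(\nu_1^s)^3]\sim\eps n/\log n$. Model~I does not converge, which proves the last assertion of Corollary~\ref{cor:log}. Model~II has the same law of $\nu_1^s$ and does converge.

\end{document}
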